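\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\title{Generalized Entropies and Statistical Mechanics without Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the maximum entropy equations of a generalized entropy have
a single root with probabilities decreasing in energy, so that they fix
the free energy without ambiguity. For finite nondegenerate spectra we
find a necessary and sufficient condition, which is strictly weaker than
the usual assumption of strict concavity. For a class of entropies with
one inflection point it reduces to an inequality in one variable, whose
failure is equivalent to a first order transition for some spectrum. For
Shafee's entropy $-\sum_i p_i^q\log p_i$ the root is always unique if and
only if $q_-\le q\le1$ or $q\ge q_+$, where $q_-\simeq0.379$ and
$q_+\simeq2.449$ are determined exactly. We also solve a three-level
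system whose specific heat has a jump that diverges at $q_-$.
\end{abstract}

\maketitle

\section{Introduction}

Shafee \cite{FS2} has proposed that the free energy belonging to an
almost arbitrary entropy can be found as the root of a normalization
equation. The support given for the uniqueness of this root was
numerical. It came from a two-level system, treated with the Tsallis
entropy \cite{TS} and with the mixing entropy $-\sum_i p_i^q\log p_i$
of ref.~\cite{FS1}, both near the Shannon limit.

For strictly concave entropies the matter is well understood, notably
through the generalized thermostatistics of Naudts \cite{NA1,NA2}. Recent
general treatments continue to assume a concave generating function
\cite{KO,DCL}, and Dognini and Tsallis \cite{DT} give sufficient
conditions for uniqueness in the Tsallis case. However, the mixing entropy
has a concave generating function only for $1/2\le q\le1$, and other
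forms in use \cite{UB,TC} also lose this property. Shafee later saw
asymmetric entropy maxima in plots at $q=2.44$ \cite{FS3}. The link
between nonconcavity and first order transitions is familiar for the
entropy as a function of energy \cite{EHT}. We do not know of an earlier
result that tells which nonconcave functions of the probability
distribution function (pdf) still give a unique root.

We shall first obtain such a criterion, with no assumption about
concavity or invertibility, and with empty levels allowed. We shall then
make it explicit for entropies with one inflection point, and find the
exact range of $q$ in which the mixing entropy satisfies it. Finally we
shall calculate the specific heat of a simple system near the edge of
this range.

\section{ENTROPY AND PDF}

Let the entropy be
\begin{equation}\label{S}
S=h\Big(\sum_{i=1}^n\phi(p_i)\Big).
\end{equation}
Here $\phi$ is continuous on $[0,1]$ and continuously differentiable on
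$(0,1]$, with $\phi(0)=0$. The limit $\phi'(0)$ is assumed to exist and
may be $+\infty$. The function $h$ has a continuous positive derivative.
The choice $h(t)=t$ gives the entropies of ref.~\cite{FS2}, and other
choices include the R\'enyi entropies.

Unless stated otherwise the spectrum is nondegenerate,
$E_1<\dots<E_n$. At temperature $T=1/\beta>0$ the free energy is
\begin{equation}\label{A}
A=\min_pF(p),\qquad F=U-TS,\qquad U=\sum_ip_iE_i,
\end{equation}
and a minimizing pdf will be called an equilibrium. If no level is moved
by more than $\eta$, then $A$ changes by at most $\eta$, so its value for
a degenerate spectrum follows by continuity.

We write
\begin{equation}
S_i=h'\Big(\sum_j\phi(p_j)\Big)\phi'(p_i),\qquad \mu_i=E_i-TS_i .
\end{equation}
The $\mu_i$ are continuous functions of $p$ with values in
$[-\infty,\infty)$. Moving probability from level $i$ to level $j$
changes $F$ at the rate $\mu_j-\mu_i$. An equilibrium therefore has
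$\mu_i\le\mu_j$ whenever $p_i>0$, or equivalently, for some $\alpha$,
\begin{equation}\label{root}
S_i=\alpha+\beta E_i\quad(p_i>0),\qquad
S_i\le\alpha+\beta E_i\quad(p_i=0).
\end{equation}
It also lies in the set $\Omega$ of pdf's with $p_1\ge\dots\ge p_n$,
because exchanging two probabilities that are out of order lowers $U$
and leaves $S$ unchanged. By a \emph{root} we shall always mean a solution
of Eq.~\ref{root} in $\Omega$. A root exists, and if there is only one it
is the equilibrium and gives $A$.

In ref.~\cite{FS2} the relation $\phi'(p_i)=\alpha+\beta E_i$ is
integrated to $\phi(p_i)/p_i=\alpha+\beta E_i$. We do not take this step,
since the relation holds only at the solution and is not an identity in
$p_i$. The integrated equations are really Eq.~\ref{root} for the
generating function $\int_0^p\phi(t)\,dt/t$. In the Shannon and Tsallis
cases this only redefines the multipliers, but for the mixing entropy it
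changes the pdf. The criterion below may be applied to either function.

\section{FREE ENERGY}

Let $R_m$ be the set of pdf's on $m$ levels for which
\begin{equation}\label{R}
p_1>\dots>p_m>0,\qquad \phi'(p_1)<\dots<\phi'(p_m).
\end{equation}
We call these pdf's \emph{admissible}. The set $R_m$ is open in the
hyperplane $\sum_ip_i=1$ and does not depend on the spectrum. By
Eq.~\ref{root}, a root with $m$ occupied levels belongs to $R_m$. Our
first result is the following.

\medskip\noindent
(I) \emph{Every nondegenerate spectrum of at most $n$ levels has exactly
one root at every temperature if and only if, for each $m\le n$, $S$ is
strictly concave in a neighborhood of each point of $R_m$.}
\medskip

The condition is local. Nothing is required of $S$ outside the sets
$R_m$, and these sets are not assumed to be convex or connected.

To see that it is necessary, take $p\in R_m$. It is a root for the
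$m$-level spectrum $E_i=TS_i(p)$. If it is the only root, it is the only
equilibrium, and so
\begin{equation}
S(p')<S(p)+\sum_iS_i(p)(p_i'-p_i)\qquad(p'\ne p).
\end{equation}
As this holds at every $p\in R_m$, $S$ is strictly concave on every ball
contained in $R_m$.

For sufficiency we use a mountain pass argument \cite{AR}. The idea of
proving uniqueness by showing that all stationary points are local optima
is known from likelihood theory \cite{MSS}. Here it is applied in
$\Omega$ alone, and this is what removes the need for concavity elsewhere.
There are three steps.

First we show that every root $p$ is a strict local minimum of $F$.
Suppose that $m$ levels are occupied. The empty levels have a common value
of $S_j$ and different energies, so only the lowest of them can have
$\mu_j=\mu_1$. Put $m'=m+1$ if this happens and $m'=m$ otherwise. Then
$\mu_j>\mu_1$ near $p$ for all $j>m'$. Given $p'\ne p$ close to $p$, move
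all the probability of the levels $j>m'$ to the first level, and call the
result $p''$. We have $F(p'')<F(p')$ unless $p''=p'$.

If $p''=p$ there is nothing more to show. Otherwise the open segment from
$p$ to $p''$ lies wholly in $R_m$ or wholly in $R_{m+1}$. This is because
the inequalities of Eq.~\ref{R} are strict, and because
$\phi'(p_m)<\phi'(0)<\infty$ when $m'=m+1$. Hence $F$ is strictly convex
along the segment. Its initial slope vanishes, since
$\mu_1=\dots=\mu_{m'}$ at $p$. It follows that $F(p)<F(p'')\le F(p')$.

Next we construct a continuous map $\Phi$ of $\Omega$ into itself which
fixes the roots and strictly lowers $F$ at all other points. For $i\ne j$
let $Z_{ij}$ be the closed set of all pdf's with $p_i=0$ or
$\mu_i\le\mu_j$. With $e_i$ the unit vectors and distance measured in the
maximum norm, put
\begin{equation}
\Phi_{ij}(p)=p+\tfrac12\,{\rm dist}(p,Z_{ij})\,(e_j-e_i).
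\end{equation}
The distance is at most $p_i$, so this is again a pdf. The map fixes
$Z_{ij}$. From any other point it moves along a segment on which
$\mu_j<\mu_i$, and therefore lowers $F$. Let $\Phi$ consist of applying
all the $\Phi_{ij}$ in a fixed order and then sorting the probabilities.
Sorting is continuous and cannot raise $F$. The roots are exactly the
points of $\Omega$ lying in every $Z_{ij}$, so $\Phi$ has the required
properties.

Finally, suppose that $p$ and $p'$ are different roots. Let $f_*$ be the
infimum of the values $f$ for which they lie in the same connected
component of $\Omega\cap\{F\le f\}$. For $f>f_*$ these components are
nested, compact and connected. Their intersection $K$ is thus a compact
connected set which contains $p$ and $p'$, and on which $F\le f_*$. No
root in $K$ can have $F=f_*$, for by the first step it would be an
isolated point of $K$. Hence $F<f_*$ at every point of $\Phi(K)$. But
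$\Phi(K)$ is compact and connected and contains $p$ and $p'$, which
contradicts the definition of $f_*$. This proves (I).

When the criterion holds, the equilibrium is continuous in $T$, being the
unique minimizer of a continuous function on a compact set. There is then
no latent heat, and $dA/dT=-S$ at all temperatures. The Shannon and
Tsallis ($q>0$) entropies are strictly concave and satisfy the criterion
at once.

From now on we take $h(t)=t$. If $\phi$ is analytic on $(0,1)$ and
$\phi'(0)=\infty$, the criterion is equivalent to
\begin{equation}\label{hess}
\sum_i\phi''(p_i)v_i^2\le0\qquad
\text{for all admissible $p$ and all $v$ with }\sum_iv_i=0 .
\end{equation}
Only strictness needs comment. If $S$ were concave but not strictly
concave on a ball, it would be linear on a segment, and by analyticity on
the whole chord of the simplex containing it. This is impossible, because
the slope of $S$ diverges at the ends of the chord.

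\section{ENTROPIES WITH ONE INFLECTION POINT}

Let $\phi$ be analytic on $(0,1)$, with $\phi'(0)=\infty$, $\phi''<0$ on
$(0,c)$ and $\phi''>0$ on $(c,1)$. We define
\begin{equation}
w(p)=-1/\phi''(p)
\end{equation}
and assume that $w$ is convex on $(0,c)$. Since $\int_0dp/w$ diverges,
$w$ tends to $w(0)=0$. It is therefore increasing on $[0,c)$, and
$w(r)+w(s)\le w(r+s)$ for $r+s<c$.

Let $P$ be the inverse of $\phi'$ on $(0,c]$, and put
\begin{equation}
y(x)=P(\phi'(x)).
\end{equation}
For $x\le c$ this is $x$ itself. For $x>c$ it is the \emph{partner} of
$x$, by which we mean the point on the other side of $c$ with the same
slope. Eq.~\ref{R} forces $p_2<c$, so that with $x=p_1$ the admissible
pdf's are those satisfying
\begin{equation}\label{adm}
y(x)>p_2>\dots>p_m>0 .
\end{equation}
No level is empty at a root, and the roots are given by
\begin{equation}\label{norm}
p_j=P\big(\phi'(x)+\beta(E_j-E_1)\big)\quad(j\ge2),\qquad
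x+\sum_{j\ge2}p_j=1 .
\end{equation}
Thus a single equation, in the unknown $x$, yields all the roots although
$\phi'$ has no inverse on $(0,1]$. The free energy is the least value of
$F$ among them. We can now decide when there is only one.

\medskip\noindent
(II) \emph{For such an entropy the root is unique for all finite
nondegenerate spectra and all temperatures if and only if}
\begin{equation}\label{test}
Nw(y)+w(1-x-Ny)\le|w(x)|\qquad(c<x<1),
\end{equation}
\emph{where $y=y(x)$ and $N$ is the integer part of $(1-x)/y$. If
Eq.~\ref{test} fails, then for every $n>1+1/y(1)$ some nondegenerate
$n$-level system has a first order transition.}
\medskip

For $x\le c$, Eq.~\ref{hess} holds term by term. For $x>c$, the
Cauchy--Schwarz inequality shows that the minimum of
$\sum_{j\ge2}v_j^2/w(p_j)$ under $\sum_{j\ge2}v_j=-v_1$ is
$v_1^2/\sum_{j\ge2}w(p_j)$. So Eq.~\ref{hess} becomes
\begin{equation}\label{sumw}
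\sum_{j\ge2}w(p_j)\le|w(x)| .
\end{equation}
The left side is convex on the polytope $0\le p_j\le y$,
$\sum_{j\ge2}p_j=1-x$, and is largest at a vertex. A vertex has $N$
entries equal to $y$, one equal to $1-x-Ny$, and zeros otherwise. The
ordered vertex is a limit of points obeying Eq.~\ref{adm} whenever such
points exist, that is for $m\ge N+2$. This gives Eq.~\ref{test}.

Now let Eq.~\ref{test} fail and let $(n-1)y(1)>1$. Then $n\ge N+2$ for
all $x>c$, so $R_n$ contains a point violating Eq.~\ref{sumw}. This point
cannot be an equilibrium for any spectrum. The section of $R_n$ at fixed
$x<1$ is convex, and is nonempty exactly when $(n-1)y(x)>1-x$, which here
means $x>1/n$. Being an open set with connected sections over an interval,
$R_n$ is connected.

Put $T=1$ and $E_1=0$, and suppose that every nondegenerate spectrum $E$
had a single equilibrium $p(E)$. The map $E\mapsto p(E)\in R_n$ would be
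continuous. It would also be one-to-one, since
$E_j=G_j(p)\equiv\phi'(p_j)-\phi'(p_1)$. By Brouwer's invariance of
domain, a continuous one-to-one map from an open subset of
$\mathbb R^{n-1}$ into $\mathbb R^{n-1}$ has an open image. The image is
also closed in $R_n$, as it is the set where $p(G(p))=p$. It would
therefore be all of $R_n$, which we have just seen to be false.

Some spectrum thus has two equilibria. By Eq.~\ref{norm} one of them has
the larger value of every $p_j$ with $j\ge2$. They therefore differ in
$U$, and hence in $S$. Both lines $U-TS$ lie above $A(T)$ and touch it at
$T=1$, so $A$ has a corner there. This completes the proof of (II).

As a short example take $\phi=p\log^2p$, a member of the family of
refs.~\cite{UB,TC}. Here $c=1/e$, and $w=p/[2\log(c/p)]$ is convex on
$(0,c)$. The partner of $x=ce^s$ is $ce^{-s}$, so that
$|w(x)|-w(y)=c\sinh(s)/s$. As $s\to0$ this tends to $c$, while $N=1$ and
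$w(1-x-y)$ tends to $c(e-2)/[-2\log(e-2)]>1.08\,c$. This entropy therefore
has first order transitions in finite systems.

\section{THERMODYNAMICS OF THE MIXING ENTROPY}

We turn to $\phi=-p^q\log p$ with $q>0$. For $\epsilon=1-q\ne0$ we define
\begin{equation}\label{defs}
c=e^{1/\epsilon-1/q},\qquad \sigma=\epsilon\log(p/c),\qquad
\lambda=1+1/\epsilon .
\end{equation}
Differentiation gives
\begin{equation}\label{der}
\phi'=-\frac{q}{\epsilon}c^{-\epsilon}(1+\sigma)e^{-\sigma},\qquad
\phi''=q\epsilon\,p^{q-2}\log(p/c),\qquad
w=-\frac{c^{2-q}}{q}\,\frac{e^{\lambda\sigma}}{\sigma}.
\end{equation}
The two sides of $c$ correspond to the two real branches of the Lambert
function \cite{CO}, in terms of which the pdf was expressed in
ref.~\cite{FS1}. On each of the intervals $0<q<1/2$ and $q>1$, $c$
increases from $0$ to $1$.

For those $q<1/2$ which have $1/3<c<1/2$ we put
\begin{equation}\label{theta}
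\theta(q)=\frac{3\rho^{2-q}}{2(5-2q)\log(1/\rho)},\qquad \rho=\frac1c-2 .
\end{equation}
With $\Lambda=\log(1/\rho)>0$ we have
$\Lambda'=(1+2e^\Lambda)(q^{-2}+\epsilon^{-2})>\Lambda+1$, and so
\begin{equation}
\frac{d\log\theta}{dq}=\Lambda+\frac2{5-2q}
-\Big(2-q+\frac1\Lambda\Big)\Lambda'<0 .
\end{equation}
Hence $\theta$ decreases from $\infty$ to $0$. We may therefore define
$q_-$ and $q_+$ by
\begin{equation}\label{qpm}
\theta(q_-)=1,\qquad
q_+=\frac{2+\log3+\sqrt{4+\log^23}}{2\log3}\simeq2.449 .
\end{equation}
The second is the value of $q>1$ at which $c=1/3$. Since
$\theta(0.379)\simeq1.07$ and $\theta(0.380)\simeq0.88$, the first lies
between $0.379$ and $0.380$.

\medskip\noindent
(III) \emph{The mixing entropy has a unique root for all finite
nondegenerate spectra and all temperatures if and only if
$q_-\le q\le1$ or $q\ge q_+$. For $q<q_-$ and for $1<q\le2$ some such
spectrum has a first order transition. For $q\ge q_+$ at most two levels
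are occupied at any temperature.}
\medskip

For $1/2\le q\le1$ the function $\phi$ is strictly concave and (I)
applies. For the other values we need some estimates on partners.

\subsection{Two inequalities}

By Eq.~\ref{der}, partners have $\sigma=a>0$ and $\sigma=-b<0$ with
$(1+a)e^{-a}=(1-b)e^b$. It is convenient to use the difference $d=a+b$ of
the two Lambert branches \cite{JJ}, in terms of which
\begin{equation}\label{ab}
1+a=\frac{de^d}{e^d-1},\qquad 1-b=\frac d{e^d-1}.
\end{equation}
We shall show that
\begin{eqnarray}
\frac ab&<&e^{d/3},\label{in1}\\
\frac{e^{\lambda a}}a-\frac{e^{-\lambda b}}b&>&2\lambda-\frac23
\qquad(\lambda\ge1),\label{in2}
\end{eqnarray}
and that Eq.~\ref{in2} becomes an equality in the limit $d\to0$.

Eq.~\ref{in1} says that $e^{d/3}(e^d-1-d)-(de^d-e^d+1)$ is positive. This
function vanishes at $d=0$, and for $j\ge1$ the coefficient of $d^j/j!$ in
its power series is $(4^j-1-3j)/3^j-(j-1)$. The coefficient is zero for
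$j\le4$. On going from $j$ to $j+1$ it changes by
$(4^j+6j-1)/3^{j+1}-1$, which is positive for $j\ge4$. All the remaining
coefficients are therefore positive.

For Eq.~\ref{in2} put $X=1/b-1/a$ and $\tau=(a-b)/d$. From Eq.~\ref{ab},
\begin{equation}
0<a-b=d\coth\frac d2-2<\frac{d^2}6,\qquad
(1+a)(1-b)=\frac{(d/2)^2}{\sinh^2(d/2)}<1 .
\end{equation}
The first relation gives $\tau<d/6$, and the second gives $X<1$. Since
$4ab=d^2(1-\tau^2)$, we get
\begin{equation}\label{X}
X=\frac{4\tau}d+X\tau^2<\frac23+\frac{a-b}6 .
\end{equation}
The left side of Eq.~\ref{in2} is
\begin{equation}
\frac{e^{\lambda a}-1}a+\frac{1-e^{-\lambda b}}b-X
>2\lambda+\frac{\lambda^2}2(a-b)-X,
\end{equation}
and Eq.~\ref{X} gives the result. As $d\to0$ we have $\tau/d\to1/6$ and
$X\to2/3$, which gives the limit.

\subsection{The range $q<1/2$}

Here the assumptions of (II) hold. In particular, on $(0,c)$ the function
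$w$ is a positive multiple of $t^{2-q}/L$, where $t=p/c$ and
$L=\log(1/t)$. Its derivative $t^{1-q}[(2-q)/L+1/L^2]$ is increasing, so
$w$ is convex. Also $\lambda>2$, and Eq.~\ref{in2} gives for $x>c$
\begin{equation}\label{D}
D(x)\equiv|w(x)|-w(y)>\kappa\equiv\frac{2(5-2q)c^{2-q}}{3q(1-q)},
\end{equation}
with $D\to\kappa$ as $x\to c$. It follows that
\begin{equation}\label{sum}
\frac{d(x+y)}{dx}=\frac{D}{|w(x)|}>0,\qquad x+y>2c .
\end{equation}
Comparing with Eq.~\ref{theta} we also see that
\begin{equation}\label{wk}
w(1-2c)=\theta\kappa\qquad(1/3<c<1/2).
\end{equation}

Let $q\ge q_-$, so that $c>1/3$, and write $r=1-x-y$. If $r<0$, the left
side of Eq.~\ref{test} is $w(1-x)<w(y)<|w(x)|$. If $r\ge0$, then
Eq.~\ref{sum} gives $c<1/2$ and $r<1-2c<c$. By the superadditivity of $w$
the left side is then at most
\begin{equation}
w(y)+w(r)\le w(y)+\theta\kappa<|w(x)| .
\end{equation}
So Eq.~\ref{test} holds and the root is unique.

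Let $q<q_-$, so that $c<1/2$. As $x$ decreases to $c$ we have $y\to c$ and
$r\to1-2c>0$, and the left side of Eq.~\ref{test} is at least
$w(y)+w(\min(y,r))$. The last term tends to $\theta\kappa>\kappa$ if
$c>1/3$, and to infinity if $c\le1/3$. Since $D\to\kappa$,
Eq.~\ref{test} fails, and (II) gives a first order transition.

\subsection{The range $1<q<q_+$}

For $q>1$ the slope $\phi'$ rises from $\phi'(0)=0$ to a maximum at $c$.
It then falls, passing through zero at $e^{-1/q}$ and ending at
$\phi'(1)=-1$.

For $q\le2$ consider two levels, with entropy $s(z)=\phi(z)+\phi(1-z)$ and
$z=p_2$. We have $s(0)=s(1)=0$, $s'(0)=1$, and $s''(z)\to+\infty$ as
$z\to0$. So $s(z)/z$ attains a maximum $M>1$ at some $z_0\in(0,1)$. At
$\beta(E_2-E_1)=M$ both $z=0$ and $z=z_0$ are equilibria, and the
transition is of first order.

For $2<q<q_+$ we have $c<1/3$. A strictly ordered pdf close to
$(1/3,1/3,1/3)$ is then admissible, and is a root for a spectrum whose
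gaps are as small as we please. Because $\phi''(1/2)<0$, the equation
$\phi'(1/2-\eta)-\phi'(1/2+\eta)=\beta(E_2-E_1)$ for the same spectrum has
a small solution $\eta>0$. The pdf $(1/2+\eta,1/2-\eta,0)$ also satisfies
the inequality in Eq.~\ref{root}, since $\phi'(0)=0<\phi'(1/2-\eta)$. It
is a second root.

\subsection{The range $q\ge q_+$}

Now $c\ge1/3$. Suppose that an admissible pdf had three or more levels.
From $\phi'(p_2)<\phi'(p_3)$ and $p_3<p_2$ we get $p_2>c$. As
$p_2<1/2<e^{-1/q}$, it has a partner $z<c$, and $p_3>z$. We write
$p_2=ce^{b/(q-1)}$ and $z=ce^{-a/(q-1)}$. Then $p_2<1/2$ gives
\begin{equation}
b<2-\frac1q-(q-1)\log2<0.6,
\end{equation}
since the middle expression decreases with $q$ and is below $0.6$ at
$q=2.44$. By Eq.~\ref{ab}, $b$ increases with $d$ and exceeds $0.68$ at
$d=2$. Hence $d<2$, and Eq.~\ref{in1} gives $a<e^{2/3}b<2b$. Using
$e^t\ge1+t$ we arrive at the contradiction
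\begin{equation}
1>2p_2+z\ge c\Big(3+\frac{2b-a}{q-1}\Big)>3c\ge1 .
\end{equation}
So $R_m$ is empty for $m\ge3$, and at most two levels are ever occupied.

By (I) it remains to show that $\phi''(x)+\phi''(z)<0$ for every
$(x,z)\in R_2$. Admissibility gives $x>c$, so only the case $z<c$ needs
attention.

For $q\ge5/2$ we have $\lambda\ge1/3$. Let $x_0>c$ be the partner of $z$.
Then $\phi'(x)<\phi'(z)$ implies $x>x_0$. Since $|\phi''|$ increases on
$(c,1]$, Eqs.~\ref{der} and \ref{in1} give
\begin{equation}
\frac{|\phi''(x)|}{\phi''(z)}>\frac{|\phi''(x_0)|}{\phi''(z)}
=\frac ba\,e^{\lambda d}>1 .
\end{equation}
For $q_+\le q<5/2$ we have $q-2>0.44$ and $x/c>1/c-1>e^{16/15}-1>1.9$.
Therefore
\begin{equation}
\Big(\frac xc\Big)^{q-2}\log\frac xc>1.9^{0.44}\log1.9>0.85,\qquad
\Big(\frac zc\Big)^{q-2}\log\frac cz\le\frac1{e(q-2)}<0.84 .
\end{equation}
By Eq.~\ref{der} we again have $|\phi''(x)|>\phi''(z)$. This completes the
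proof of (III).

\section{APPLICATION TO A THREE-LEVEL SYSTEM}

Let $q_0\simeq0.416$ be the value of $q<1/2$ at which $c=1/2$, and take
$q_-\le q<q_0$. Then $\phi''(1/2)>0$. The entropy is not concave even for
two levels, where the uniform pdf is a local minimum, and yet (III) gives a
unique root. This shows that the criterion (I) is strictly weaker than
strict concavity of $S$.

The nonconcavity becomes visible when levels coincide. Consider the
energies $(0,0,E)$ with $E>0$, and label the two ground states so that
$p_1\ge p_2$. With $z=p_3$, an equilibrium obeys
\begin{equation}\label{three}
\phi'(p_1)=\phi'(p_2),\qquad \beta E=\phi'(z)-\phi'(p_2),\qquad U=Ez .
\end{equation}
There are two possibilities. If $p_1=p_2$, stability against a transfer
between the ground states requires $p_2\le c$, so that $1-2c\le z<1/3$. If
$p_1>p_2$, then $p_1=x>c$ and $p_2=y(x)$. By Eq.~\ref{sum} we then have
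$z<1-2c$, and $z$ determines $x$.

Thus $z$ labels all the candidates for equilibrium. Differentiating
Eq.~\ref{three} we get
\begin{equation}\label{slope}
-\frac{d(\beta E)}{dz}=
\begin{cases}
1/w(z)+1/[2w(p_2)], & z>1-2c,\\[2pt]
1/w(z)-1/D(x), & z<1-2c.
\end{cases}
\end{equation}
Both expressions are positive, the second because
$w(z)<\theta\kappa\le\kappa<D$. Hence $\beta$ falls continuously from
$\infty$ to $0$ as $z$ goes from $0$ to $1/3$. The equilibrium is unique
up to exchange of the ground states, and their symmetry is broken
continuously below
\begin{equation}
T_c=\frac{E}{\phi'(1-2c)-\phi'(c)} .
\end{equation}

The specific heat $C=-\beta^2\partial U/\partial\beta$ is $(\beta E)^2$
divided by the right side of Eq.~\ref{slope}. On approaching $T_c$ we have
$w(p_2)\to\infty$ from above and $D\to\kappa$ from below. Using
Eq.~\ref{wk},
\begin{equation}
C(T_c+0)=\Big(\frac E{T_c}\Big)^2\theta\kappa,\qquad
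C(T_c-0)=\frac{C(T_c+0)}{1-\theta(q)} .
\end{equation}
For $q_-<q<q_0$ the specific heat has a finite jump. The jump diverges as
$q$ decreases to $q_-$, below which first order transitions become
possible. This is the behavior characteristic of a tricritical point.

\section{CONCLUSIONS}

We have found exactly when an entropy of the form of Eq.~\ref{S} fixes the
free energy through a single ordered root. It must be locally strictly
concave where its slopes are ordered oppositely to the probabilities, and
it may have any shape elsewhere. For the mixing entropy, concavity of
$\phi$ gives only the interval $1/2\le q\le1$, whereas the true range is
$q_-\le q\le1$ together with $q\ge q_+$. Closeness to the Shannon form is
no guarantee of uniqueness, since a two-level system already has a latent
heat for $q$ arbitrarily little above $1$.

Our results concern finite spectra and the ordinary mean energy. Infinite
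spectra and escort averages have not been treated. For $2<q<q_+$ we have
shown that extra roots occur, but have not determined for which $q$ they
lead to a first order transition. It would also be useful to apply
Eq.~\ref{test} to other proposed entropies, since a latent heat or a jump
in the specific heat distinguishes between them more sharply than the
smooth Schottky curves compared in ref.~\cite{FS2}.

\begin{thebibliography}{99}
\bibitem{FS2} F. Shafee, \emph{Generalized entropies and statistical
mechanics}, arXiv:cond-mat/0409037 (2004).
\bibitem{TS} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{FS1} F. Shafee, \emph{A new nonextensive entropy},
arXiv:nlin/0406044 (2004). The functional also occurs in B. D. Sharma and
I. J. Taneja, Metrika {\bf 22}, 205 (1975).
\bibitem{NA1} J. Naudts, \emph{Generalized thermostatistics based on
deformed exponential and logarithmic functions}, arXiv:cond-mat/0311438
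(2003).
\bibitem{NA2} J. Naudts, \emph{Generalised exponential families and
associated entropy functions}, arXiv:0803.0104 (2008).
\bibitem{KO} J. Korbel, \emph{Foundations of entropy in complex systems},
arXiv:2606.16312 (2026).
\bibitem{DCL} G.-R. Domenikos, L. Y. Chew and V. Leong,
\emph{Thermoinformational state construction: generative energies,
entropies, and H-theorem consistency}, arXiv:2604.24802 (2026).
\bibitem{DT} L. L. B. Dognini and C. Tsallis, \emph{A closer look on the
influence of constraints upon the optimization of the nonadditive entropic
functional $S_q$}, arXiv:2605.08860 (2026).
\bibitem{UB} M. R. Ubriaco, Phys. Lett. A {\bf 373}, 2516 (2009).
\bibitem{TC} C. Tsallis and L. J. L. Cirto, Eur. Phys. J. C {\bf 73}, 2487
(2013).
\bibitem{FS3} F. Shafee, \emph{Generalized entropy from mixing:
thermodynamics, mutual information and symmetry breaking}, arXiv:0906.2458
(2009).
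\bibitem{EHT} R. S. Ellis, K. Haven and B. Turkington, J. Stat. Phys.
{\bf 101}, 999 (2000).
\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, J. Funct. Anal. {\bf 14},
349 (1973).
\bibitem{MSS} T. M\"akel\"ainen, K. Schmidt and G. P. H. Styan, Ann.
Statist. {\bf 9}, 758 (1981).
\bibitem{CO} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and
D. E. Knuth, Adv. Comput. Math. {\bf 5}, 329 (1996).
\bibitem{JJ} D. J. Jeffrey and J. E. Jankowski, \emph{Branch differences
and Lambert W}, in Proceedings of SYNASC 2014.
\end{thebibliography}

\end{document}
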